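\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\KC}{K_{\mathbb{C}}}
\newcommand{\HL}{\mathcal{H}L^{2}}

\begin{document}

\title{A short proof of Hall's Toeplitz formulas\\ on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a compact connected semisimple Lie group. B. Hall proved that the
Segal--Bargmann transform carries multiplication operators and differential
operators on $K$, with sufficiently regular coefficients, to Toeplitz operators
on the complexification $\KC$. The symbols are built from a subelliptic heat
kernel.

This paper gives short proofs of both theorems under their original hypotheses.
The formula for multiplication operators is the parallelogram law in a tensor
product of two representations, and it requires no heat kernel estimates. The
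one estimate needed for differential operators follows from the closed graph
theorem and the explicit heat kernel of $\KC/K$.
\end{abstract}

\section{Introduction}

A Toeplitz operator is the compression of a multiplication operator to a Hilbert
space of holomorphic functions or sections. Berezin--Toeplitz quantization uses
such compressions as the observables of a K\"ahler phase space; see \cite{Be}
for its origins and \cite{BMS} for the compact case. If the phase space is also
a cotangent bundle, it has a Schr\"odinger quantization as well, and one would
like a dictionary between the two.

For the cotangent bundle of a compact Lie group $K$, the two Hilbert spaces are
$L^{2}(K)$ and a space $\HL(\KC,\nu_t)$ of holomorphic functions
\cite{geoquant}. They are linked by the Segal--Bargmann transform $C_t$ of
\cite{H1}. Invariant operators are treated in \cite{HL}, and Fourier multipliers
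in \cite{JT}. The dictionary for operators with variable coefficients consists
of Theorems 1 and 2 of Hall's paper \cite{BT}, which contains the only earlier
proofs that I know. Both theorems are proved again here, with the same numbering.

Section \ref{mult.sec} treats multiplication operators. The proof in \cite{BT}
starts from the unitarity of the two-parameter transform $B_{s,t}$ of
\cite{DH,newform}. It compares inversion formulas for $B_{s,t}$ and $C_t$, uses
the averaging lemma of \cite{H1} to compare their measures, and then passes to
the limit $s\downarrow t/2$. We replace all of this by one identity between
finite matrices. We do not even assume that $C_t$ is unitary, since that comes
out of the same calculation.

The idea of calculating with holomorphic and antiholomorphic Laplacians on
matrix entries is not new. It is used to prove isometry theorems in
\cite{bull} and, in detail, by Driver, Hall, and Kemp \cite{DHK}. Our identity
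(\ref{key}) is a polarized and translated form of the isometry of $B_{s,t}$ at
$s=t/2$, a limiting case considered in \cite{newform}. What is added here is
that this case, computed directly, already gives the Toeplitz formula.

Section \ref{diff.sec} treats differential operators. As in \cite{HL,BT}, we
integrate by parts, and the work lies in controlling the symbol at infinity. For
this, \cite{BT} uses a parabolic Harnack inequality and a sub-Riemannian
Gaussian bound, both from \cite{VSC}, a comparison of distances, Gangolli's
formula for $\nu_t$, and bounds from \cite{phasebounds} on the analytically
continued heat kernel of $K$. We keep only Gangolli's formula. The numerator of
the symbol is a derivative of a solution of the subelliptic heat equation, and
that solution is dominated by a multiple of $\nu_s$ at every time $s$. The
classical closed graph argument for hypoelliptic equations then bounds its
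derivatives. Hypoellipticity is not an additional input, since it is already
needed to define the symbol.

Section \ref{prob.sec} briefly interprets the symbol as a conditional
expectation.

\section{Hilbert spaces and heat kernels for $\KC$\label{setup.sec}}

Throughout, $K$ is compact, connected, and semisimple, and $t>0$ is fixed. Choose
an Ad-invariant inner product on the Lie algebra $\mathfrak{k}$, with orthonormal
basis $X_1,\dots,X_d$. Write $dx$ for the Riemannian volume on $K$, $dg$ for a
Haar measure on the unimodular group $\KC$, and $J$ for multiplication by $i$ on
the Lie algebra of $\KC$. Elements of this Lie algebra act as left-invariant
vector fields, and we put
\[
\Delta_K=\sum_k X_k^{2},\qquad L=\sum_k (JX_k)^{2}.
\]
Both operators commute with right translations by $K$, because
$\mathrm{Ad}(K)$ carries orthonormal bases to orthonormal bases.

Give $\KC/K$ the invariant metric for which the $JX_k$ are orthonormal at $eK$.
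On right-$K$-invariant functions, $L=L+\Delta_K$ is the Laplacian of $\KC/K$,
since the curves $r\mapsto ge^{rJX_k}K$ are geodesics with orthonormal initial
velocities. Let $\nu_s>0$ be the heat kernel of $\partial_s-\frac14L$ on $\KC/K$,
based at $eK$. We regard it as a function on $\KC$, normalized by
$\int\nu_s\,dg=\mathrm{Vol}(K)$.

The space $\HL(\KC,\nu_t)$ is the closed subspace of holomorphic functions in
$L^{2}(\KC,\nu_t\,dg)$, and $P_t$ is the orthogonal projection onto it. Inner
products are linear in the second variable. The Toeplitz operator with symbol
$\phi$ is $T_\phi F=P_t(\phi F)$, defined whenever $\phi F$ is square integrable.
The Segal--Bargmann transform \cite{H1} is
\begin{equation}
C_tf(g)=\int_K\rho_t(gx^{-1})f(x)\,dx,\qquad f\in L^{2}(K),\label{ct}
\end{equation}
where $\rho_t$ is the holomorphic extension to $\KC$ of the kernel of
$e^{t\Delta_K/2}$.

Let $\mathcal{M}$ be the span of the matrix entries of the irreducible unitary
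representations of $K$. It is dense in $L^{2}(K)$ by the Peter--Weyl theorem.
Each such representation $\pi$ extends holomorphically to $\KC$, and we use the
same letters for the extensions of $\pi$ and its entries. By Schur's lemma,
$\sum_k\pi(X_k)^{2}=-\lambda I$ for some $\lambda\geq0$. A holomorphic function
on $\KC$ is determined by its values on $K$, so for an entry $f$ of $\pi$,
\begin{equation}
C_tf=e^{-t\lambda/2}f.\label{eigen}
\end{equation}

We now come to the subelliptic kernel. H\"ormander's theorem \cite{Ho} says that
if real vector fields $Z_0,\dots,Z_m$ and their iterated brackets span every
tangent space, then all distributional solutions of
$(Z_0+\sum_{k\geq1}Z_k^{2})w=0$ are smooth. It applies to
\begin{equation}
\partial_sw=\tfrac14Lw,\label{heat}
\end{equation}
because $[JX,JY]=-[X,Y]$ and $[\mathfrak{k},\mathfrak{k}]=\mathfrak{k}$. Let
$p_s(g)$ be the fundamental solution of (\ref{heat}) at the identity, a smooth
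function of $(s,g)\in(0,\infty)\times\KC$. The kernel $p_t$ is called
$\mu_{t/2,t}$ in \cite{BT}. Equivalently, $p_s(g)\,dg$ is the law at time $s$ of
the diffusion with generator $\frac14L$,
\[
dg_s=\frac{1}{\sqrt2}\sum_k(JX_k)(g_s)\circ dB^{k}_s,\qquad g_0=e,
\]
where the $B^{k}$ are independent standard Brownian motions.

We need two standard properties of $p_s$, and we include their proofs. The first
is
\begin{equation}
\int_Kp_s(gx^{-1})\,dx=\nu_s(g).\label{average}
\end{equation}
Indeed, $g_sK$ is the diffusion on $\KC/K$ generated by one quarter of the
Laplacian, so its law is the heat kernel measure. Thus the two sides of
(\ref{average}) are continuous right-$K$-invariant densities that project to the
same measure on $\KC/K$, and they must agree.

The second concerns any finite-dimensional representation $\Pi$ of $\KC$, viewed
as a real Lie group:
\begin{equation}
\int_{\KC}\Pi(g)\,p_t(g)\,dg=e^{t\Pi(L)/4},\qquad
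\Pi(L)=\sum_k\Pi(JX_k)^{2},\label{moment}
\end{equation}
with absolute convergence. By It\^o's formula, $N_s=\Pi(g_s)$ satisfies
\[
dN_s=\frac1{\sqrt2}\sum_kN_s\Pi(JX_k)\,dB^{k}_s+\frac14N_s\Pi(L)\,ds,
\qquad N_0=I.
\]
This is a linear equation with constant coefficients, so $N_s$ is bounded in
$L^{2}$ on bounded time intervals and the stochastic integral has mean zero.
Hence $\frac{d}{ds}\mathbb{E}N_s=\frac14(\mathbb{E}N_s)\Pi(L)$, which gives
(\ref{moment}).

\section{Multiplication operators\label{mult.sec}}

The case of $\mathbb{R}^{n}$ shows what to expect. If $f_j(x)=e^{i\xi_j\cdot x}$,
then $F_j=C_tf_j$ equals $e^{-t|\xi_j|^{2}/2}e^{i\xi_j\cdot z}$. Averaging
$(\overline{F_1}F_2)(x+iy)$ against $(\pi t)^{-n/2}e^{-|y|^{2}/t}\,dy$ gives
$(\overline{f_1}f_2)(x)$ multiplied by
\[
\exp\Big\{\frac t4|\xi_1+\xi_2|^{2}-\frac t2|\xi_1|^{2}-\frac t2|\xi_2|^{2}\Big\}
=\exp\Big\{-\frac t4|\xi_1-\xi_2|^{2}\Big\}.
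\]
So the parallelogram law identifies the average as
$e^{t\Delta/4}(\overline{f_1}f_2)$. On $K$ we will make the same calculation with
matrices in place of the frequencies.

Given a bounded measurable function $\tilde V$ on $K$, define
\[
u_s(g)=\int_Kp_s(gx^{-1})\tilde V(x)\,dx.
\]
By (\ref{average}),
\begin{equation}
|u_s|\leq\Vert\tilde V\Vert_\infty\,\nu_s\qquad\text{for all }s>0.\label{dom}
\end{equation}
We write $M_V$ for multiplication by $V$ on $L^{2}(K)$.

\begin{theorem}[Hall]\label{mult.thm}
The transform $C_t$ is unitary from $L^{2}(K)$ onto $\HL(\KC,\nu_t)$. If
$V=e^{t\Delta_K/4}\tilde V$ with $\tilde V$ bounded and measurable, then
$\phi_V=u_t/\nu_t$ is bounded and
\[
C_tM_VC_t^{-1}=T_{\phi_V}.
\]
\end{theorem}

\begin{proof}
The bound $|\phi_V|\leq\Vert\tilde V\Vert_\infty$ is (\ref{dom}).

For $j=1,2$, let $f_j$ be an entry of an irreducible unitary representation
$\pi_j$, with constant $\lambda_j$ as in (\ref{eigen}), and let $F_j=C_tf_j$. The
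function $\overline{f_1}f_2$ on $\KC$ is an entry of
$\Pi(g)=\overline{\pi_1(g)}\otimes\pi_2(g)$. Write it as $\ell(\Pi(g))$, with
$\ell$ linear. If $a_k=\overline{\pi_1(X_k)}\otimes I$ and
$b_k=I\otimes\pi_2(X_k)$, then
\[
\Pi(X_k)=b_k+a_k,\qquad\Pi(JX_k)=i(b_k-a_k).
\]
The parallelogram law gives
\[
\Pi(L)-\Pi(\Delta_K)=-\sum_k\big[(b_k-a_k)^{2}+(b_k+a_k)^{2}\big]
=-2\sum_k(a_k^{2}+b_k^{2})=2(\lambda_1+\lambda_2)I.
\]
Therefore, by (\ref{eigen}) and (\ref{moment}), for $x\in K$ we have
\begin{align}
\int_{\KC}(\overline{F_1}F_2)(gx)\,p_t(g)\,dg
&=e^{-t(\lambda_1+\lambda_2)/2}\,\ell\big(e^{t\Pi(L)/4}\Pi(x)\big)\nonumber\\
&=\ell\big(e^{t\Pi(\Delta_K)/4}\Pi(x)\big)\nonumber\\
&=\big(e^{t\Delta_K/4}(\overline{f_1}f_2)\big)(x).\label{key}
\end{align}
The last step uses that $\Pi(\Delta_K)$ commutes with $\Pi(x)$.

Integrate (\ref{key}) against $\tilde V(x)\,dx$. On the left, Fubini's theorem
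applies because $\Pi(x)$ is unitary and (\ref{moment}) converges absolutely, and
we substitute $gx^{-1}$ for $g$. On the right, we move the heat operator onto
$\tilde V$. The result is
\begin{equation}
\int_{\KC}\overline{F_1}F_2\,u_t\,dg=\int_K\overline{f_1}f_2\,V\,dx.\label{form}
\end{equation}
By sesquilinearity, it holds for all $f_1,f_2\in\mathcal{M}$. It says that
$\langle C_tf_1,T_{\phi_V}C_tf_2\rangle=\langle f_1,M_Vf_2\rangle$. Since
$T_{\phi_V}$ and $M_V$ are bounded and $\mathcal{M}$ is dense, the Toeplitz
formula follows once $C_t$ is known to be unitary.

Unitarity is the main theorem of \cite{H1} for $C_t$, but it takes only a few
more lines. Taking $\tilde V=1$ in (\ref{form}) shows that $C_t$ is isometric on
$\mathcal{M}$. It is then isometric on $L^{2}(K)$, since by (\ref{ct})
convergence in $L^{2}(K)$ implies pointwise convergence of the transforms. For
surjectivity, let $F\in\HL(\KC,\nu_t)$ be orthogonal to $C_t\mathcal{M}$, the
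span of the holomorphic matrix entries. Right translations by $K$ are unitary and
preserve this span. So for $f\in\mathcal{M}$, the holomorphic function
$G(g)=\int_KF(gx^{-1})f(x)\,dx$ is also orthogonal to it. But for $g\in K$ we
have $G(g)=\int_KF(y)f(y^{-1}g)\,dy$, so $G$ belongs to the span. Thus $G=0$.
The vanishing of $G(e)$ for every $f\in\mathcal{M}$ gives $F|_K=0$, and so $F=0$.
\end{proof}

\section{Differential operators\label{diff.sec}}

Every differential operator on $K$ is a finite sum of operators $M_VA$ with $A$
left invariant. Expand $A$ in products of elements $X\in\mathfrak{k}$, and let
$A_{\mathbb{C}}$ be the operator on $\KC$ obtained by substituting
$X_{\mathbb{C}}=\frac12(X-iJX)$ for each $X$. The field $X_{\mathbb{C}}$ agrees
with $X$ on holomorphic functions and kills antiholomorphic ones. Hence, for
holomorphic $F_1$ and $F$,
\begin{equation}
A_{\mathbb{C}}(\overline{F_1}F)=\overline{F_1}\,AF.\label{holo}
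\end{equation}
Let $tr$ denote the complex-linear transpose, given on products of left-invariant
fields by $(Z_1\cdots Z_N)^{tr}=(-1)^{N}Z_N\cdots Z_1$. Hall's symbol for $M_VA$
is
\[
\phi_{V,A}=\frac{A_{\mathbb{C}}^{tr}u_t}{\nu_t}.
\]

To estimate it, write $g=xe^{iY}$ with $x\in K$ and $Y\in\mathfrak{k}$, and put
$|g|=|Y|$. This is the distance from $eK$ to $gK$, so $|gh|\geq|g|-|h|$.
Gangolli's formula (\cite[Prop. 3.2]{Ga}; see \cite[Sect. 1]{HL} for the present
normalization) is
\begin{equation}
\nu_s(g)=c\,s^{-d/2}e^{-|\delta|^{2}s}\,\Phi(Y)\,e^{-|Y|^{2}/s}.\label{gangolli}
\end{equation}
Here $c>0$ is a constant, $\delta$ is half the sum of the positive roots, and
$\Phi$ is the Ad-invariant function equal to
$\prod_{\alpha>0}\alpha(Y)/\sinh\alpha(Y)$ on a maximal abelian subalgebra. All
we need to know about $\Phi$ is that $e^{-b|Y|}\leq\Phi(Y)\leq1$ for some $b$.
In particular, any function $e^{-a|g|^{2}+a'|g|}$ with $a>0$ is integrable on
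$\KC$, because it is bounded by a multiple of $\nu_s$ when $s>1/a$.

\begin{theorem}[Hall]\label{diff.thm}
Let $V=e^{t\Delta_K/4}\tilde V$ with $\tilde V$ bounded and measurable, and let
$A$ be a left-invariant differential operator on $K$. For $f\in\mathcal{M}$ and
$F=C_tf$, the function $\phi_{V,A}F$ lies in $L^{2}(\KC,\nu_t\,dg)$, and
\[
C_t^{-1}P_t(\phi_{V,A}F)=M_VAf.
\]
\end{theorem}

\begin{proof}
Below, $C$ denotes a constant independent of $g$, which may change from one
occurrence to the next. We first show that for every left-invariant differential
operator $D$ on $\KC$,
\begin{equation}
|Du_t(g)|\leq Ce^{-2|g|^{2}/(3t)}.\label{decay}
\end{equation}

Let $\Omega=(t/2,4t/3)\times\{h\in\KC:|h|<1\}$. The bounded continuous functions
on $\Omega$ that solve (\ref{heat}) as distributions form a Banach space under
the supremum norm. By H\"ormander's theorem, this space is contained in the
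Fr\'echet space $C^{\infty}(\Omega)$. The inclusion has closed graph, since
convergence in either space implies pointwise convergence. It is therefore
continuous, and so all such solutions $w$ satisfy
\begin{equation}
|Dw(t,e)|\leq C\sup_\Omega|w|.\label{interior}
\end{equation}
Now $u_s$ is smooth and solves (\ref{heat}), because $L$ commutes with right
translations by $K$. By left invariance, $w(s,h)=u_s(gh)$ is also a solution, for
each $g\in\KC$. Applying (\ref{interior}), (\ref{dom}), and (\ref{gangolli}) in
turn, we find
\[
|Du_t(g)|\leq C\sup_{(s,h)\in\Omega}\nu_s(gh)
\leq C\sup_{|h|<1}e^{-3|gh|^{2}/(4t)}.
\]
Since $|gh|\geq|g|-1$ and $3/4>2/3$, this proves (\ref{decay}).

Any entry of a finite-dimensional representation of $\KC$ is bounded by
$Ce^{C|g|}$, as one sees from $g=xe^{iY}$. Thus (\ref{decay}) and
(\ref{gangolli}) give
\[
|\phi_{V,A}F|^{2}\nu_t=\frac{|A_{\mathbb{C}}^{tr}u_t|^{2}|F|^{2}}{\nu_t}
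\leq C\exp\Big\{-\frac{4|g|^{2}}{3t}+\frac{|g|^{2}}{t}+C|g|\Big\}.
\]
The right side is integrable, which proves the first assertion.

Next, take $f_1\in\mathcal{M}$ and $F_1=C_tf_1$. The left-invariant derivatives
of $\overline{F_1}F$ are again matrix entries. By (\ref{decay}), the product of
any of them with any left-invariant derivative of $u_t$ is integrable. This
permits integration by parts, one vector field at a time. Indeed, if $Z$ is a
real left-invariant field and $\psi$ is smooth, with $\psi$ and $Z\psi$
integrable, then right invariance of $dg$ gives
\[
\int Z\psi\,dg=\int_0^1\!\!\int(Z\psi)(ge^{rZ})\,dg\,dr
=\int\big[\psi(ge^{Z})-\psi(g)\big]\,dg=0.
\]
Finally, $A$ preserves the space of entries of each irreducible representation,
so $Af\in\mathcal{M}$, and $AF=C_t(Af)$ by (\ref{eigen}). Using (\ref{holo}) and
then (\ref{form}), we obtain
\[
\langle F_1,\phi_{V,A}F\rangle
=\int_{\KC}\overline{F_1}F\,A_{\mathbb{C}}^{tr}u_t\,dg
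=\int_{\KC}\overline{F_1}\,(AF)\,u_t\,dg
=\langle f_1,M_VAf\rangle.
\]
The left side equals $\langle f_1,C_t^{-1}P_t(\phi_{V,A}F)\rangle$, and the
density of $\mathcal{M}$ completes the proof.
\end{proof}

\section{The probabilistic perspective\label{prob.sec}}

The diffusion $g_s$ also appears in \cite[Sect. 5]{BT}, where the formula for
$\phi_V$ is explained heuristically by a large-variance limit on Wiener space.
Here it gives the symbol a direct meaning. Let $x$ be uniformly distributed on
$K$ and independent of $g_t$. The pair $(x,g_tx)$ has density
$p_t(gx^{-1})/\mathrm{Vol}(K)$ at $(x,g)$, so by (\ref{average}),
\[
\phi_V(g)=\mathbb{E}\big[\tilde V(x)\,\big|\,g_tx=g\big].
\]
In words, we start the diffusion at a random point of $K$, observe its position
at time $t$, and estimate the value of $\tilde V$ at the starting point.

On a torus, the diffusion moves only in imaginary directions. Its position then
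determines its starting point, and the same conditional expectation is
$\tilde V(x)$ at $xe^{iY}$. On a semisimple group, the brackets $[JX,JY]=-[X,Y]$
spread the diffusion in the directions of $K$ as well, and the symbol becomes an
average of $\tilde V$.

\end{document}
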